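\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\U}{\mathcal U}
\newcommand{\Sclass}{\mathcal S}

\begin{document}
\title[A smaller upper bound for the univalent Bloch--Landau constant]
{A smaller upper bound for the univalent\\ Bloch--Landau constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\U$ be the infimum of the inradius of $f(\D)$ over all univalent functions
$f$ on the unit disk with $|f'(0)|=1$. We prove $\U<0.656257$, improving
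Wikstr\"om's computer-assisted bound $0.6562681$. The new idea is to attach a
short spur to a Goodman slit where a maximal disk is tangent to it. The spur
moves the disk to first order, while its cost in conformal radius is of second
order. Our function is an explicit composition of rational functions and
radicals, and the proof can be checked from the printed tables with a pocket
calculator. We also prove the lower bound $0.642$ for functions with threefold
symmetry, a class that contains our example and the classical ones.
\end{abstract}
\maketitle

\section{Introduction}
Let $f$ be univalent in the unit disk $\D$, and write $R_f$ for the supremum of
the radii of the disks that fit in $f(\D)$. Let $\Sclass$ be the class of such
functions with $f(0)=0$ and $f'(0)=1$. The \emph{univalent Bloch--Landau
constant} is
\[
 \U=\inf_{f\in\Sclass}R_f .
\]
Its value has been unknown since Landau~\cite{Landau} defined it in 1929. His
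estimate $\U>0.566$ was improved in small steps up to Skinner's
$0.57088586$~\cite{Skinner}, and recently Wikstr\"om~\cite[Theorem 1.2]{Wik} gave
a computer-assisted proof of
\begin{equation}\label{eq:wik}
 \U\ge0.619 .
\end{equation}

On the other side, Robinson~\cite{Robinson} obtained $\U<0.658$,
Goodman~\cite{Goodman} $0.65647$, Beller and Hummel~\cite{BH} $0.6564155$, and
Carroll and Ortega-Cerd\`a~\cite{CO} $0.6563937$. Ortega-Cerd\`a and
Pridhnani~\cite{OP} found the value $0.6563193$ numerically, and a preprint of
van Staden, reported in~\cite{Wik}, claims $0.65628589$. The best previous bound
is again due to Wikstr\"om~\cite[Theorem 1.3]{Wik}, who proved
\[
 \U<0.6562681
\]
by interval arithmetic. Our main result lowers this bound.

\begin{theorem}[Upper bound]\label{thm:upper}
There is an explicit algebraic function $f$, univalent in $\D$, such that
$R_f\le1$ and $f'(0)>1/0.656257$. Hence
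\[
 \U<0.656257 .
\]
\end{theorem}

The improvement is $1.1\cdot10^{-5}$. For comparison, the family of domains
in~\cite{Wik} had almost stopped improving: its fourth arc per sector gained
$6\cdot10^{-6}$, and its fifth $2\cdot10^{-7}$.

Here is the mechanism. Goodman's construction starts with radial slits from the
cube roots of $1$ and of $-8$, and further arcs are added to keep the inradius
equal to~$1$. By a theorem of Carroll~\cite{Carroll}, a slit of an extremal
domain must be harmonically symmetric wherever it avoids the maximal disks. This
condition guided the choice of arcs in~\cite{CO,OP,Wik}. It says nothing about
the points where a maximal disk does touch a slit, and in Wikstr\"om's domain
both generations of Goodman slits have such points of tangency. We attach a spur
of length $\ell$ near each of them. The disks are displaced by an amount of order
$\ell$, so the tips of the later arcs can be drawn back, and the conformal radius
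gains a term of order $\ell$. The spurs themselves cost only a term of order
$\ell^2$.

A second change makes the proof short. We prescribe nine omitted points in a
sector, instead of whole arcs. The inradius is estimated from these points, the
straight slits and an outer circle. The points are joined to the boundary by
elementary slit maps, as in the zipper method of K\"uhnau and Marshall
(see~\cite{MR}). Then $f'(0)$ is given by a finite recursion, and no quadrature
is needed.

One would like a matching lower bound. We do not obtain one, but we can remove
most of the gap in the class where the constructions take place. Put
$\omega=e^{2\pi i/3}$, let $\Sclass_3$ consist of the functions $f\in\Sclass$ with
$f(\omega z)=\omega f(z)$, and let $\U_3=\inf_{f\in\Sclass_3}R_f$.

\begin{theorem}[Threefold symmetry]\label{thm:sym}
We have $0.642\le\U_3<0.656257$.
\end{theorem}

Koebe's theorem gives only $\U_3\ge4^{-1/3}=0.6299\ldots$, and this is the best
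radius for disks centered at the origin. The proof of the lower bound in
Theorem~\ref{thm:sym} uses \eqref{eq:wik}. The proof of Theorem~\ref{thm:upper}
uses no computer-assisted result and no data beyond those printed here.

Sections~\ref{sec:quotient} and~\ref{sec:slit} construct a univalent function
with prescribed omitted points. Section~\ref{sec:domain} proves
Theorem~\ref{thm:upper}, with the arithmetic in Appendix~\ref{app:table}, and
Section~\ref{sec:sym} proves Theorem~\ref{thm:sym}.

\section{The quotient map}\label{sec:quotient}

We work in the disk $|w|<6$ and use the sector and the two slits
\[
 \Sigma=\{w:0<|w|<6,\ 0<\arg w<\pi/3\},\qquad
 \Gamma_1=[1,6],\qquad \Gamma_2=e^{i\pi/3}[2,6].
\]
The variable $t=w^3$ removes the rotational symmetry, and a Joukowski map then
turns the circle and the slits into one interval. This reduction is taken
from~\cite{CO,Wik}; only the scaling is different. Put
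\[
 \Psi(t)=-1000\Bigl(\frac1t+\frac t{6^6}\Bigr),\qquad
 A=\{|t|<216\}\setminus\bigl([1,216]\cup[-216,-8]\bigr),
\]
and
\[
 \alpha_0=\Psi(1)=-1000-\frac{1000}{6^6},\qquad
 \beta_0=\Psi(-8)=125+\frac{8000}{6^6}.
\]

\begin{lemma}\label{lem:quotient}
The function $\Psi$ maps $A$ conformally onto
$\Chat\setminus[\alpha_0,\beta_0]$, with $\Psi(0)=\infty$. It commutes with
conjugation, and $\Imag\Psi(w^3)>0$ for $w\in\Sigma$.
\end{lemma}

\begin{proof}
With $\tau=t/216$ we have $\Psi=-\frac{1000}{216}(\tau+1/\tau)$. So $\Psi$ maps
$|t|<216$ conformally onto $\Chat\setminus[-m,m]$, where $m=2000/216$. It maps
$[1,216]$ onto $[\alpha_0,-m]$ and $[-216,-8]$ onto $[m,\beta_0]$. The last claim
follows from $\Imag\Psi(t)=1000\,(|t|^{-2}-6^{-6})\Imag t$.
\end{proof}

\section{Univalent functions with prescribed omitted points}\label{sec:slit}

For $\zeta=x+iy$ with $y>0$, let
\[
 g_\zeta(Z)=x+\sqrt{(Z-x)^2+y^2},
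\]
with the branch for which $g_\zeta(Z)=Z+O(1/Z)$ at infinity. This function maps
the complement of the vertical segment $[\bar\zeta,\zeta]$ conformally onto the
complement of $[x-y,x+y]$. It commutes with conjugation, it sends points of the
upper half-plane to the upper half-plane, and $g_\zeta(Z)-x$ lies in the same
closed quadrant as $Z-x$.

\begin{lemma}\label{lem:step}
Let $\alpha<x<\beta$, and put $\alpha'=g_\zeta(\alpha)$ and $\beta'=g_\zeta(\beta)$.
\begin{enumerate}
\item The function $g_\zeta$ maps the complement in $\Chat$ of the cross
$[\alpha,\beta]\cup[\bar\zeta,\zeta]$ conformally onto
$\Chat\setminus[\alpha',\beta']$.
\item We have $\alpha'<\alpha$, $\beta'>\beta$, and
\[
 (\beta'-\alpha')-(\beta-\alpha)\le
 \frac{y^2}2\Bigl(\frac1{\beta-x}+\frac1{x-\alpha}\Bigr).
\]
\item If $\Imag Z>0$ and $Z\notin[\bar\zeta,\zeta]$, then
$|g_\zeta(Z)-Z|\le y$ and $\Imag g_\zeta(Z)\le\Imag Z$.
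\end{enumerate}
\end{lemma}

\begin{proof}
The intervals $[\alpha,x)$ and $(x,\beta]$ are mapped onto $[\alpha',x-y)$ and
$(x+y,\beta']$, which gives (1). Part (2) follows from
$d<\sqrt{d^2+y^2}\le d+y^2/(2d)$ for $d>0$. For (3), put $P=Z-x$ and
$Q=g_\zeta(Z)-x$, so that $(Q-P)(Q+P)=y^2$. Since $P$ and $Q$ lie in the same
closed quadrant, $|Q-P|\le|Q+P|$, and hence $|Q-P|\le y$. Also
$Q-P=y^2/(Q+P)$ has negative imaginary part.
\end{proof}

Now let $w_1,\dots,w_n\in\Sigma$, and put $Z_j^{0}=\Psi(w_j^3)$. For
$k=1,\dots,n$ define recursively
\begin{equation}\label{eq:rec}
 \zeta_k=Z_k^{k-1},\qquad g_k=g_{\zeta_k},\qquad
 Z_j^{k}=g_k(Z_j^{k-1})\quad(j>k),
\end{equation}
and
\[
 \alpha_k=g_k(\alpha_{k-1}),\qquad \beta_k=g_k(\beta_{k-1}),\qquad
 L_k=\beta_k-\alpha_k .
\]
The superscripts in \eqref{eq:rec} are indices. Call the sequence
$w_1,\dots,w_n$ \emph{admissible} if at every step
$\alpha_{k-1}<\Real\zeta_k<\beta_{k-1}$, and no point $Z_j^{k-1}$ with $j>k$ lies
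on $[\bar\zeta_k,\zeta_k]$. For an admissible sequence all these quantities are
defined, and all $Z_j^k$ lie in the upper half-plane.

\begin{proposition}\label{prop:function}
Let $w_1,\dots,w_n$ be admissible. There is an algebraic function $f$, univalent
in $\D$, with
\[
 f(\omega z)=\omega f(z),\qquad f(\bar z)=\overline{f(z)},\qquad |f|<6,\qquad
 f'(0)=\Bigl(\frac{4000}{L_n}\Bigr)^{1/3},
\]
which omits $\Gamma_1$, $\Gamma_2$ and the points $w_1,\dots,w_n$.
\end{proposition}

\begin{proof}
Put $\Omega_k=\Chat\setminus[\alpha_k,\beta_k]$. By Lemma~\ref{lem:step}(1), the
inverse $h_k=g_k^{-1}$ maps $\Omega_k$ univalently into $\Omega_{k-1}$ and omits
$\zeta_k$. The function
\[
 J(z)=\frac{\alpha_n+\beta_n}2-\frac{L_n}4\Bigl(z+\frac1z\Bigr)
\]
maps $\D$ conformally onto $\Omega_n$. Hence, by Lemma~\ref{lem:quotient},
\[
 F=\Psi^{-1}\circ h_1\circ\dots\circ h_n\circ J
\]
maps $\D$ univalently into $A$. It commutes with conjugation, and $F(0)=0$. Since
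$h_k(Z)\sim Z$ at infinity and $\Psi(t)\sim-1000/t$ at zero, we get
$F'(0)=4000/L_n$.

Suppose that $F(z)=w_k^3$. Applying $g_{k-1}\circ\dots\circ g_1\circ\Psi$ to both
sides gives $h_k\circ\dots\circ h_n\circ J(z)=\zeta_k$, which is impossible. So
$F$ omits every $w_k^3$. The cube-root transform
\[
 f(z)=z\bigl(F(z^3)/z^3\bigr)^{1/3},\qquad f'(0)>0,
\]
is univalent and satisfies $f(z)^3=F(z^3)$. It therefore has all the stated
properties.
\end{proof}

\section{An improved upper bound}\label{sec:domain}

\subsection{The explicit domain}
We apply Proposition~\ref{prop:function} to the following nine points of
$\Sigma$, in this order. The decimals are exact.
\begin{equation}\label{eq:points}
\begin{aligned}
 w_1&=2.6662+0.7718i,& w_2&=3.2845+2.3807i,& w_3&=1.9089+2.5634i,\\
 w_4&=4.38+0.903i,& w_5&=1.7275+0.0145i,& w_6&=1.2162+2.0923i,\\
 w_7&=5.08+2.23i,& w_8&=2.88+0.639i,& w_9&=3.89+2.97i.
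\end{aligned}
\end{equation}
The tips of the two spurs are $w_5$, at distance $0.0145$ from $\Gamma_1$, and
$w_6$, at distance about $0.0071$ from $\Gamma_2$.

\begin{lemma}\label{lem:length}
The sequence \eqref{eq:points} is admissible, and $L_9<1130.528$.
\end{lemma}

This is a direct evaluation of \eqref{eq:rec}, carried out in
Appendix~\ref{app:table}.

\subsection{The inradius}
\begin{lemma}\label{lem:cover}
Every point $c$ with $|c|\le5$ and $0\le\arg c\le\pi/3$ has distance at most $1$
from the set $\Gamma_1\cup\Gamma_2\cup\{w_1,\dots,w_9\}$.
\end{lemma}

\begin{proof}
We cover the sector by eleven polygons. Their vertices are $c_0=0$ and the
following points, where again the decimals are exact:
\[
\begin{aligned}
 c_1&=1.68+i,& c_2&=1.7+i,& c_3&=3.5+i,\\
 c_4&=5.1+i,& c_5&=4.9+1.6i,& c_6&=4.5+2.7i,\\
 c_7&=3.35+3.81i,& c_8&=3+3.2i,& c_9&=2.6+2.51i,\\
 c_{10}&=2.07+1.586i,& c_{11}&=2.05+1.551i,& c_{12}&=1.69598+1.014i,\\
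 c_{13}&=2.0732+1.577i,& c_{14}&=2.5019+1.7582i,& c_{15}&=3.2+1.45i,\\
 c_{16}&=3.518+1.409i,& c_{17}&=4.146+1.875i,& c_{18}&=4.2+2.2i,\\
 c_{19}&=e^{i\pi/3},& c_{20}&=5.1,& c_{21}&=5.1e^{i\pi/3}.
\end{aligned}
\]
Table~\ref{tab:cover} assigns a closed oriented polygon $P_E$ to each of the
sets $E=\Gamma_1,\Gamma_2,\{w_1\},\dots,\{w_9\}$.

\begin{table}[ht]
\caption{The polygons $P_E$, listed by the indices of their vertices, and the
largest squared distance from a vertex to $E$.}
\label{tab:cover}
\centering\small
\begin{tabular}{llcl}
\toprule
$E$&Vertices of $P_E$&Farthest vertex&Squared distance\\
\midrule
$\Gamma_1$&$0,20,4,3,2,1,19$&$0$&$1$\\
$\Gamma_2$&$19,1,12,11,10,9,8,7,21$&$19$&$1$\\
$w_1$&$2,3,15,14,13,11,12$&$13$&$0.99999604$\\
$w_2$&$8,9,14,15,16,17,18$&$14$&$0.99996901$\\
$w_3$&$9,10,13,14$&$14$&$0.99999604$\\
$w_4$&$3,4,5,17,16$&$17$&$0.99954$\\
$w_5$&$1,2,12$&$12$&$0.9999937604$\\
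$w_6$&$10,11,13$&$13$&$0.99998309$\\
$w_7$&$5,6,18,17$&$17$&$0.998381$\\
$w_8$&$3,16,15$&$16$&$0.999944$\\
$w_9$&$6,7,8,18$&$7$&$0.9972$\\
\bottomrule
\end{tabular}
\end{table}

\smallskip\noindent\emph{Distances.}
Every vertex of $P_E$ is within distance $1$ of $E$. For $E=\{w_j\}$ this is an
exact computation with terminating decimals, and the table gives the largest
value. For $\Gamma_1$, the vertices $c_0$ and $c_{19}$ are at distance $1$ from
the point $1$, and the others lie in the rectangle $[1,6]\times[0,1]$. For
$\Gamma_2$, let $s=1+i\sqrt3$ be its tip. Then $c_{21}\in\Gamma_2$, and
\[
 |c_{19}-s|=1,\qquad |c_1-s|^2<0.9983,\qquad |c_{12}-s|^2<0.99999 .
\]
The orthogonal projections of $c_7,\dots,c_{11}$ on the line through $\Gamma_2$
belong to $\Gamma_2$. Their distances $(\sqrt3\Real c-\Imag c)/2$ from that line
are less than $0.9962$, $0.9981$, $0.9967$, $0.9997$ and $0.9999$, respectively.

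Each $E$ is convex, so $\{c:\dist(c,E)\le1\}$ is closed and convex. It therefore
contains the convex hull of $P_E$.

\smallskip\noindent\emph{Covering.}
Add the eleven polygons as oriented chains. After opposite edges are cancelled,
what remains is the polygon
\[
 P=(c_0,c_{20},c_4,c_5,c_6,c_7,c_{21},c_{19}).
\]
The arguments of $c_{20},c_4,c_5,c_6,c_7,c_{21}$ increase from $0$ to $\pi/3$.
Each of these six points has modulus greater than $5$, and
$\Real(c\,\overline{c'})>25$ for any two consecutive ones $c,c'$. So the segments
joining them lie in $|w|>5$. The other edges of $P$ lie on the rays $\arg w=0$
and $\arg w=\pi/3$. Thus $P$ winds once around every point $c$ with $0<|c|<5$
and $0<\arg c<\pi/3$.

Such a point $c$ either lies on some $P_E$, or some $P_E$ has nonzero winding
number about it. In both cases $c$ is in the convex hull of $P_E$, so
$\dist(c,E)\le1$. The boundary of the sector is covered by continuity.
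\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $f$ be the function of Proposition~\ref{prop:function} for the points
\eqref{eq:points}. Suppose that $f(\D)$ contains a disk with center $c$ and radius
greater than $1$. Since $|f|<6$, we have $|c|<5$. The image is invariant under
conjugation and under multiplication by $\omega$, so we may assume
$0\le\arg c\le\pi/3$. By Lemma~\ref{lem:cover} the disk then contains an omitted
value, a contradiction. Hence $R_f\le1$. By Lemma~\ref{lem:length},
\[
 \frac1{f'(0)^3}=\frac{L_9}{4000}<0.282632<0.2826323<0.656257^3 .
\]
The function $f/f'(0)$ belongs to $\Sclass_3$, and therefore
\begin{equation}\label{eq:U3}
 \U\le\U_3<0.656257 .
\end{equation}
This completes the proof.
\end{proof}

\subsection{How the points were found}
\emph{The figures in this subsection are approximate, and no proof depends on
them.}

We started from the five tips and the maximal disks listed in~\cite{Wik}. The
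disk centered at $1.6813+i$ is tangent to the first slit, and the disk centered
at $2.0495+1.5499i$ is tangent to the second. A spur of length $\ell$ under the
first disk makes it roll around the tip $2e^{i\pi/3}$. The three main tips can
follow it outwards, which increases $\log f'(0)$ by about $0.0022\,\ell$. The six
copies of the spur decrease $\log f'(0)$ by about $0.08\,\ell^2$. This suggests
$\ell\approx0.014$, and the same balance at the second slit suggests
$\ell\approx0.007$.

In terms of the recursion, the two spurs add $0.052$ to $L_9$. In exchange, the
first three steps add $5.265$, against $5.375$ for the corresponding tips
of~\cite{Wik}. The points $w_8$ and $w_9$ lie almost on the arcs that end at
$w_1$ and $w_2$. They help to cover the sector at nearly no cost.

\section{A lower bound under threefold symmetry}\label{sec:sym}

If a function in $\Sclass_3$ has small inradius, it is close to the map onto the
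plane with three radial slits. Its derivative is then large on the rays between
the slits, and \eqref{eq:wik} produces a large disk after a change of base point.

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
The upper bound is \eqref{eq:U3}. Suppose that $f\in\Sclass_3$ has $R_f<0.642$.
We use the root transforms, Bieberbach's inequality and the area theorem in their
classical forms; see~\cite[Chapter 1]{Pommerenke}. Write $f(z)^3=F(z^3)$ with
$F\in\Sclass$. After a rotation,
\[
 F(z)=z+2bz^2+\cdots,\qquad b\ge0 .
\]
The function $f$ omits a value $w$ with $|w|<0.642$, and by symmetry $F$ omits
$w^3$. Bieberbach's inequality for $F/(1-F/w^3)$ reads $|2b+w^{-3}|\le2$, so
\[
 b>\tfrac12\,(0.642^{-3}-2)>0.8895 .
\]
Put
\[
 H(z)=\bigl(z/F(z)\bigr)^{1/2}=1-bz+\sum_{n\ge2}b_nz^n .
\]
The function $\zeta H(\zeta^{-2})$ is univalent in $|\zeta|>1$, and the area
theorem gives
\begin{equation}\label{eq:area}
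 \sum_{n\ge2}(2n-1)|b_n|^2\le1-b^2<0.457^2 .
\end{equation}

Applying \eqref{eq:wik} to the compositions of $f$ with automorphisms of $\D$
gives $0.619\,(1-|z|^2)|f'(z)|\le R_f$. In particular,
\[
 |f'(2/3)|\le\frac95\cdot\frac{0.642}{0.619}<1.867 .
\]
Let $x=8/27$. From $f(z)=zH(z^3)^{-2/3}$ we get
\[
 |f'(2/3)|=\frac{|H(x)-2xH'(x)|}{|H(x)|^{5/3}},\qquad
 H(x)-2xH'(x)=1+bx-\sum_{n\ge2}(2n-1)b_nx^n .
\]
Put $S_0=\sum_{n\ge2}|b_n|x^n$ and $S_1=\sum_{n\ge2}(2n-1)|b_n|x^n$. Since
$0.2635<bx<1$, it follows that
\begin{equation}\label{eq:bloch}
 1.2635-S_1\le1.867\,(0.7365+S_0)^{5/3}.
\end{equation}
By \eqref{eq:area} and the Cauchy--Schwarz inequality,
$S_0\le0.457\,x^2/\sqrt{3(1-x^2)}<0.025$. The function $1.867\,v^{5/3}$ is less
than $1.1215$ at $v=0.7365$, and its derivative is less than $2.6$ for
$0\le v\le0.7615$. So \eqref{eq:bloch} implies
\begin{equation}\label{eq:need}
 S_1+2.6\,S_0\ge0.142 .
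\end{equation}

On the other hand, \eqref{eq:area} and the Cauchy--Schwarz inequality give
\[
 (S_1+2.6\,S_0)^2\le0.457^2\sum_{n\ge2}\kappa_nx^{2n},\qquad
 \kappa_n=\frac{(2n+1.6)^2}{2n-1}=2n+4.2+\frac{6.76}{2n-1}.
\]
Here $\kappa_n>10$ and $\kappa_{n+1}-\kappa_n<2$, so $\kappa_{n+1}<1.2\,\kappa_n$.
The sum is therefore at most $\kappa_2x^4/(1-1.2x^2)<0.0902$. Hence
$S_1+2.6\,S_0<0.138$, which contradicts \eqref{eq:need}.
\end{proof}

\section{Further directions}

The exact value of $\U$ remains open, and we have not improved the lower bound
for functions without symmetry. Theorem~\ref{thm:sym} would give $\U\ge0.642$ if
one knew that $\U=\U_3$.

We do not claim that the points \eqref{eq:points} are optimal, and the arcs
produced by the slit maps need not be harmonically symmetric. We expect little
from adjusting either. A more promising change is to give up the reflection
symmetry. In our domain, two spurs or arcs always meet a Goodman slit at the same
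point from opposite sides. If they are shifted in opposite directions, the slit
can bend between them. We have no rigorous estimate for such domains.

\appendix
\section{Proof of Lemma~\ref{lem:length}}\label{app:table}

If $w^3=u+iv$, then
\[
 \Psi(w^3)=-1000\,u\,(|w|^{-6}+6^{-6})+1000\,iv\,(|w|^{-6}-6^{-6}).
\]
If $\zeta=x+iy$ and $Z=x+p+iq$ with $p\ne0$, then
\[
 g_\zeta(Z)=x+X+\frac{ipq}X,\qquad
 X=\sgn(p)\sqrt{\frac{\sigma+\sqrt{\sigma^2+4p^2q^2}}2},\qquad
 \sigma=p^2-q^2+y^2 .
\]
Table~\ref{tab:rec} gives the first five steps of \eqref{eq:rec}, evaluated by
these formulas. Each printed real or imaginary part is within $10^{-4}$ of its
exact value. The evaluation is well conditioned: at every entry $\sigma>0$,
$|Z-x|<|g_\zeta(Z)-x|$ and $y<1.4\,|g_\zeta(Z)-x|$. Ten-digit arithmetic is ample
to reproduce it.

\begin{table}[ht]
\caption{The points $Z_j^k$ and the endpoints $\alpha_k,\beta_k$. The top entry
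of column $k$ is $\zeta_{k+1}$, which determines the next column.}
\label{tab:rec}
\centering\small
\begin{tabular}{crrr}
\toprule
&$k=0$&$k=1$&$k=2$\\
\midrule
$Z_1^k$&$-31.3308+34.6443i$&&\\
$Z_2^k$&$5.0188+12.9006i$&$18.1164+9.4835i$&\\
$Z_3^k$&$29.4362+10.2478i$&$38.4367+8.9257i$&$40.2586+8.1913i$\\
$Z_4^k$&$-10.7358+5.3063i$&$8.7150+2.7290i$&$4.9011+1.9414i$\\
$Z_5^k$&$-194.0035+4.8805i$&$-197.6486+4.7736i$&$-197.8568+4.7690i$\\
$Z_6^k$&$70.8519+0.6191i$&$76.5650+0.5864i$&$77.3293+0.5788i$\\
$Z_7^k$&$-3.0823+2.0778i$&$13.3415+1.3139i$&$7.5635+0.5945i$\\
$Z_8^k$&$-31.3260+23.3925i$&$-5.7767+0.0044i$&$-7.5899+0.0041i$\\
$Z_9^k$&$4.1519+5.5760i$&$18.1077+4.0020i$&$9.5187+0.0040i$\\
$\alpha_k$&$-1000.0214$&$-1000.6407$&$-1000.6849$\\
$\beta_k$&$125.1715$&$128.9601$&$129.3651$\\
\midrule
&$k=3$&$k=4$&$k=5$\\
\midrule
$Z_4^k$&$3.9673+1.8914i$&&\\
$Z_5^k$&$-197.9976+4.7662i$&$-198.0064+4.7659i$&\\
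$Z_6^k$&$78.2233+0.5652i$&$78.2474+0.5650i$&$78.2885+0.5649i$\\
$Z_7^k$&$6.5533+0.5767i$&$7.1535+0.4681i$&$7.2088+0.4679i$\\
$Z_8^k$&$-8.2860+0.0040i$&$-8.4311+0.0040i$&$-8.3712+0.0040i$\\
$Z_9^k$&$8.4461+0.0039i$&$8.8291+0.0036i$&$8.8840+0.0036i$\\
$\alpha_k$&$-1000.7171$&$-1000.7189$&$-1000.7330$\\
$\beta_k$&$129.7408$&$129.7550$&$129.7897$\\
\bottomrule
\end{tabular}
\end{table}

In each column, the real part of the top entry lies between $\alpha_k$ and
$\beta_k$, and it differs from the real parts of the other points by more than
$0.004$. So the admissibility conditions hold in the first six steps. The last
column gives
\[
 L_5<1130.523 .
\]

For the remaining steps we use Lemma~\ref{lem:step}. By part (3) and the last
column,
\[
 \Imag\zeta_6<0.57,\qquad \Imag\zeta_7<0.47,\qquad
 \Imag\zeta_8<0.005,\qquad \Imag\zeta_9<0.005,
\]
and step $k$ moves each later point by at most $\Imag\zeta_k$. Hence the points
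with indices $7,8,9$ keep their real parts in $(-10,10)$. These real parts are
still distinct after step~$6$, and those with indices $8$ and $9$ are still
distinct after step~$7$. So the whole sequence is admissible. Finally, the
intervals $[\alpha_k,\beta_k]$ increase with $k$, and part (2) gives
\[
 L_9-L_5\le\frac{0.57^2}2\Bigl(\frac1{51}+\frac1{1000}\Bigr)
 +\frac{0.47^2+2\cdot0.005^2}2\Bigl(\frac1{119}+\frac1{990}\Bigr)<0.0045 .
\]
Therefore $L_9<1130.528$.\qed

\end{document}
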